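\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Or}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sfN}{\mathsf N}
\DeclareMathOperator{\Ma}{M}
\DeclareMathOperator{\disc}{disc}
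\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\opchar}{char}

\begin{document}

\title{When is a Bass quaternion order basic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari, Smertnig, and Voight proved that a quaternion order over a Dedekind domain $R$ with number field of fractions is Bass if and only if it is basic, that is, contains an integrally closed quadratic order. We prove this equivalence whenever $R$ is essentially of finite type over $\Z$ or over a field, and whenever $R$ has characteristic $2$. In particular it holds over all global fields. We also show that it fails for general Dedekind domains: over every infinite finitely generated field that is neither global nor of characteristic $2$, there is an Azumaya quaternion order over a principal ideal domain that is not basic.
\end{abstract}

\maketitle

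\section{Introduction}

Computations in a quaternion order are much easier when the order contains the maximal order of a quadratic subalgebra. The existence of such a subring is a global question: in essence, it asks for a squarefree value of a ternary quadratic form. Over number fields the answer is nevertheless decided prime by prime. In this article, we study how far this local--global principle extends, and we find the exact boundary among finitely generated fields.

\subsection*{Setup}

Let $R$ be a Dedekind domain, always assumed not to be a field, with field of fractions $F$. A \defi{quaternion $R$-order} is an $R$-order $\Or$ in a quaternion $F$-algebra $B$. It is \defi{Gorenstein} if its dual under the reduced trace pairing is invertible, and \defi{Bass} if all $R$-orders of $B$ containing it are Gorenstein. It is \defi{basic} if some quadratic $R$-order $S\subseteq\Or$ is integrally closed in $FS$.

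Basic orders are Bass. The converse was proved by Eichler \cite[Satz 8]{Eichler} for $R=\Z$, and by Brzezinski \cite[Proposition 1.11]{Brzezinski} for complete discrete valuation rings (DVRs) of characteristic not $2$ with perfect residue field. Lemurell \cite[\S 3]{Lemurell} recorded the general case as an open question. Chari--Smertnig--Voight \cite[Theorems 1.1 and 1.2]{CSV} proved the converse for all DVRs, and for all $R$ such that $F$ is a number field. By their local theorem, the question is whether being basic is a local property.

\subsection*{Results}

We begin with the positive result.

\begin{theorem}\label{thm:positive}
Let $R$ be a Dedekind domain satisfying one of the following conditions:
\begin{enumerate}[\upshape(i)]
\item $R$ is a localization of a finitely generated algebra over $\Z$ or over a field;
\item $R$ contains a field and admits a nonzero derivation $R\to R$; or
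\item $R$ has characteristic $2$.
\end{enumerate}
Then a quaternion $R$-order is Bass if and only if it is basic, and this holds if and only if all of its localizations at primes are basic.
\end{theorem}

The quadratic order can be taken of the form $R[\alpha]$, with $\alpha$ in a prescribed congruence class (Theorem \ref{thm:approx}). Condition (i) includes the coordinate ring of every regular integral affine curve over every field. It also yields the following.

\begin{corollary}\label{cor:global}
Let $R$ be a Dedekind domain whose field of fractions is a global field. Then every Bass quaternion $R$-order contains infinitely many nonisomorphic integrally closed quadratic orders of the form $R[\alpha]$.
\end{corollary}

For the ring of $T$-integers in a global function field, Chari--Smertnig--Voight \cite[\S 7]{CSV} obtained this when $T$ is infinite or $B$ is $T$-indefinite, and they left the definite case open. Their approach to definite orders requires a local--global theorem for ternary quadratic forms. Such a theorem is due to Blomer--Harcos over number fields and to Altu\u{g}--Tsimerman over $\F_p[t]$ with $p\equiv1\pmod 4$; see \cite[\S 6]{CSV}. We neither use nor prove a theorem of this kind. Like Eichler, we restrict the discriminant form to fewer variables. We then differentiate, borrowing the use of $p$th powers from Poonen's work on squarefree values \cite{Poonen}.

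Some hypothesis on $R$ is needed. Recall that an Azumaya order is maximal, and therefore Bass.

\begin{theorem}\label{thm:algebraic}
There is a totally real algebraic extension of $\Q$, of infinite degree, whose ring of integers $R$ is a Dedekind domain and admits an Azumaya quaternion $R$-order that is not basic.
\end{theorem}

Thus being basic is not a local property in general. The failure already occurs over $\Q(x)$, and our last theorem describes all finitely generated fields over which it occurs.

\begin{theorem}\label{thm:classification}
Let $F$ be an infinite field that is finitely generated over its prime field. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item For every Dedekind domain $R$ with field of fractions $F$, every Bass quaternion $R$-order is basic.
\item For every principal ideal domain $R$ with field of fractions $F$, every Azumaya quaternion $R$-order is basic.
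\item $F$ is a global field or $\opchar F=2$.
\end{enumerate}
\end{theorem}

Our principal ideal domains are intersections of carefully chosen DVRs. This way of building Dedekind domains inside function fields appears in work of Eakin--Heinzer \cite{EH} and Peruginelli \cite{Peruginelli}; see also Heitmann \cite{Heitmann}. In those works the aim is to prescribe class groups or residue fields.

\subsection*{Outline}

Section \ref{sec:background} collects the local facts that we need. Theorem \ref{thm:positive} and Corollary \ref{cor:global} are proved in section \ref{sec:positive}, Theorem \ref{thm:algebraic} in section \ref{sec:algebraic}, and Theorem \ref{thm:classification} in section \ref{sec:fg}.

\section{Background}\label{sec:background}

We keep the notation $R,F,B,\Or$, and we refer to Voight \cite{Voight} for standard facts on quaternion orders. A prime $\p$ of $R$ is always nonzero; we write $v_\p$ for its valuation and $R_{(\p)}$, $\Or_{(\p)}$ for the localizations.

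\subsection*{Discriminants}

For $\alpha,\beta\in B$, put
\[ \langle\alpha,\beta\rangle=\trd(\alpha\overline\beta)=\nrd(\alpha+\beta)-\nrd(\alpha)-\nrd(\beta),
\qquad \disc(\alpha)=\trd(\alpha)^2-4\nrd(\alpha). \]
The quadratic form $\disc$ factors through $B/F$, where it is nondegenerate if $\opchar F\neq2$. Let $\disc\Or\neq0$ be the discriminant ideal of the pairing $\langle\ ,\ \rangle$ on $\Or$. If $\p\nmid\disc\Or$, then $\Or/\p\Or$ is a quaternion algebra over $R/\p$ and the pairing is nondegenerate on it. The order $\Or$ is \defi{Azumaya} if $\disc\Or=R$. Such an order is maximal and equal to its own dual, so it is Bass.

\subsection*{Local properties}

Being Bass is a local property, so the local theorem \cite[Theorem 1.1]{CSV} may be stated as follows.

\begin{theorem}[Chari--Smertnig--Voight]\label{thm:local}
The order $\Or$ is Bass if and only if $\Or_{(\p)}$ is basic for every prime $\p$ of $R$.
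\end{theorem}

Since integral closure commutes with localization, it follows that basic orders are Bass.

\begin{dfn}
An element $\alpha\in\Or_{(\p)}$ is \defi{maximal at $\p$} if $\alpha\notin F$ and $R_{(\p)}[\alpha]$ is integrally closed in $F[\alpha]$.
\end{dfn}

A quadratic order over a DVR is generated by one element. Hence $\Or_{(\p)}$ is basic exactly when it contains an element that is maximal at $\p$. The following criterion is also used in \cite[\S 3]{CSV}.

\begin{lemma}\label{lem:criterion}
Let $\alpha\in\Or_{(\p)}$.
\begin{enumerate}[\upshape(a)]
\item The element $\alpha$ is not maximal at $\p$ if and only if some $r\in R_{(\p)}$ satisfies $v_\p(\trd(\alpha-r))\geq1$ and $v_\p(\nrd(\alpha-r))\geq2$. In particular, maximality at $\p$ depends only on $\alpha$ modulo $\p^2\Or_{(\p)}$.
\item If $v_\p(\disc(\alpha))\leq1$, or if the reduced characteristic polynomial of $\alpha-r$ is Eisenstein for some $r\in R_{(\p)}$, then $\alpha$ is maximal at $\p$.
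\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\in F$, take $r=\alpha$ in (a). Otherwise, let $\pi$ be a uniformizer. Then $R_{(\p)}[\alpha]$ is not integrally closed exactly when some $(x+y\alpha)/\pi$ is integral, with $x,y\in R_{(\p)}$ not both divisible by $\pi$. Here $y$ must be a unit, so this says that some $(\alpha-r)/\pi$ is integral. This proves (a). An element $r$ as in (a) forces $v_\p(\disc(\alpha))=v_\p(\disc(\alpha-r))\geq2$, and a root of an Eisenstein polynomial generates a DVR. This proves (b).
\end{proof}

\section{Constructing integrally closed quadratic orders}\label{sec:positive}

In this section, we prove the following sharper form of Theorem \ref{thm:positive}.

\begin{theorem}\label{thm:approx}
Let $R$ be as in Theorem \textup{\ref{thm:positive}} and let $\Or$ be Bass. Let $\n\subseteq R$ be a nonzero ideal, and let $\alpha_0\in\Or$ be maximal at all $\p\mid\n$. Then there exists $\alpha\in\alpha_0+\n\Or$ with $\disc(\alpha)\neq0$ such that $R[\alpha]$ is integrally closed.
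\end{theorem}

\subsection*{Setup}

Let $\mathfrak c\subseteq R$ be any nonzero ideal and put $\n'=(\mathfrak c\,\n\disc\Or)^2$. By Theorem \ref{thm:local}, Lemma \ref{lem:criterion}(a), and the Chinese remainder theorem, some $\alpha_0'\in\alpha_0+\n^2\Or$ is maximal at all $\p\mid\n'$. The same is then true of every element of $\alpha_0'+\n'\Or$. Since $R$ is infinite, a coset of an $R$-lattice is Zariski dense in $B$, so this coset contains an element of nonzero discriminant. Changing notation, we assume until the proof of Theorem \ref{thm:approx} is complete that
\begin{itemize}
\item $\disc\Or$ divides $\n$, and so does $2R$ if $\opchar R\neq2$;
\item every element of $\alpha_0+\n\Or$ is maximal at all $\p\mid\n$; and
\item $\disc(\alpha_0)\neq0$.
\end{itemize}
We may also assume that $\n$ is divisible by any nonzero ideal fixed in advance. It remains to find $\alpha\in\alpha_0+\n\Or$, of nonzero discriminant, that is maximal at all $\p\nmid\n$.

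\subsection*{Characteristic two}

Here we can vary $\alpha$ without changing its discriminant.

\begin{prop}\label{prop:char2}
The conclusion of Theorem \textup{\ref{thm:approx}} holds if $\opchar R=2$.
\end{prop}

\begin{proof}
Let $\Or^0$ be the kernel of $\trd\colon\Or\to R$. For $\beta\in\Or^0$ we have $\disc(\alpha_0+\beta)=\trd(\alpha_0)^2\neq0$. Let $\calP$ be the finite set of primes $\p\nmid\n$ dividing $\trd(\alpha_0)$.

We claim that for each $\p\in\calP$ there is $\beta_\p\in\Or^0$ such that $\alpha_0+\beta_\p$ is maximal at $\p$. The pairing is nondegenerate on $\Or/\p\Or$, so $\trd=\langle\ ,1\rangle$ maps $\Or_{(\p)}$ onto $R_{(\p)}$. Hence $\Or^0$ maps onto the three-dimensional subspace $1^\perp\subseteq\Or/\p\Or$. Choose $\alpha_1\in\alpha_0+\Or^0$ that is not a scalar modulo $\p$. If $\alpha_1$ is maximal at $\p$, we are done. Otherwise, take $r$ as in Lemma \ref{lem:criterion}(a). As $(1^\perp)^\perp$ consists of the scalars, there is $\gamma\in\Or^0$ with $v_\p(\langle\alpha_1-r,\gamma\rangle)=0$. For $\pi\in\p\smallsetminus\p^2$, the element
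\[ \nrd(\alpha_1+\pi\gamma-r)=\nrd(\alpha_1-r)+\pi\langle\alpha_1-r,\gamma\rangle+\pi^2\nrd(\gamma) \]
has valuation $1$, while $\trd(\alpha_1+\pi\gamma-r)=\trd(\alpha_1-r)$ has positive valuation. So $\alpha_1+\pi\gamma$ is maximal at $\p$, proving the claim.

Now choose $\beta\in\n\Or^0$ with $\beta\equiv\beta_\p\pmod{\p^2\Or^0}$ for all $\p\in\calP$. By Lemma \ref{lem:criterion}, the element $\alpha_0+\beta$ is maximal at every prime.
\end{proof}

\subsection*{Restricting to a line}

Suppose now that $\opchar R\neq2$. Given a derivation $\partial$ of $R$ and $\Delta\in R[X]$, we write $\Delta^\partial$ for the polynomial obtained by applying $\partial$ to the coefficients.

\begin{lemma}\label{lem:line}
There exists $\beta\in\n\Or$ such that $\Delta(X)=\disc(\alpha_0+X\beta)\in R[X]$ has the following properties:
\begin{enumerate}[\upshape(i)]
\item $\Delta$ is nonzero modulo $\p$ for every $\p\nmid\n$; and
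\item $\Delta$ is separable of degree $2$.
\end{enumerate}
If a nonzero derivation $\partial\colon R\to R$ is given, we can also arrange that $\Delta$ and $\Delta^\partial$ are coprime in $F[X]$.
\end{lemma}

\begin{proof}
Let $\m$ be the product of the primes $\p\nmid\n$ dividing $\disc(\alpha_0)$. For each of them, $\disc$ does not vanish identically on the quaternion algebra $\Or/\p\Or$. So there is $\beta_0\in\n\Or$ with $\disc(\beta_0)$ coprime to $\m$. The constant and quadratic coefficients of $\Delta$ are $\disc(\alpha_0)$ and $\disc(\beta)$, so (i) holds for all $\beta\in\beta_0+\m\n\Or$. Condition (ii) defines a Zariski open set of $\beta\in B$. This set is nonempty, since it contains any $\beta$ with $\disc(\beta)\neq0$ that is orthogonal to $\alpha_0$ for the form $\disc$. It therefore meets $\beta_0+\m\n\Or$.

Given $\partial$, extend it to a splitting field of the separable polynomial $\Delta$. Differentiating $\Delta(\theta)=0$ at a root $\theta$ gives
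\begin{equation}\label{eqn:root}
\Delta^\partial(\theta)=-\Delta'(\theta)\,\partial\theta .
\end{equation}
So it suffices to arrange that $\partial\theta\neq0$ for both roots. Every element of $F$ is a quotient of two elements of $\m$, so there is $c\in1+\m$ with $\partial c\neq0$. Replacing $\beta$ by $c^n\beta$ preserves (i) and (ii), and replaces $\theta$ by $\theta/c^n$. Since $\theta\neq0$, we have $\partial(\theta/c^n)=0$ if and only if $\partial\theta/\theta=n\,\partial c/c$. As $\opchar R\neq2$, each root excludes at most one $n\in\{0,1,2\}$, and one value remains.
\end{proof}

By Lemma \ref{lem:criterion}(b), the element $\alpha=\alpha_0+\lambda\beta$ satisfies the conclusion of Theorem \ref{thm:approx} provided that $\lambda\in R$ has
\begin{equation}\label{eqn:goal}
\Delta(\lambda)\neq0\quad\text{and}\quad\Delta(\lambda)\notin\p^2\ \text{ for all }\p\nmid\n .
\end{equation}

\subsection*{Squarefree values}

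A derivation reduces \eqref{eqn:goal} to a condition at finitely many primes.

\begin{prop}\label{prop:derivation}
Suppose that $\opchar R\neq2$ and that $R$ admits a nonzero derivation $\partial\colon R\to R$. If $\opchar R=0$, suppose also that for some $M\geq0$, all but finitely many prime numbers lie in at most $M$ primes of $R$. Then the conclusion of Theorem \textup{\ref{thm:approx}} holds.
\end{prop}

\begin{proof}
If $\opchar R=0$, we may assume that $\n$ is divisible by the exceptional prime numbers and by all prime numbers $p\leq2M$. Take $\Delta$ as in Lemma \ref{lem:line}, coprime to $\Delta^\partial$. Then the ideal $(\Delta,\Delta^\partial)\subseteq R[X]$ contains a nonzero $\rho\in R$. Let $\calP$ be the finite set of primes $\p\nmid\n$ that divide $\rho$.

Suppose that $\lambda\in R$ has $\partial\lambda=0$. Then $\partial(\Delta(\lambda))=\Delta^\partial(\lambda)$, so $\Delta(\lambda)\neq0$ by coprimality. Moreover $\partial(\p^2)\subseteq\p$, so $\Delta(\lambda)\in\p^2$ implies $\Delta^\partial(\lambda)\in\p$, and hence $\rho\in\p$. It therefore suffices to find $\lambda\in\ker\partial$ with $\Delta(\lambda)\notin\p$ for all $\p\in\calP$. Note that $\Delta$ has at most two roots modulo each such $\p$.

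Suppose that $\opchar R=p>2$. For each $\p\in\calP$, choose $\lambda_\p\in\{0,1,-1\}$ with $\Delta(\lambda_\p)\notin\p$. Choose $\mu\in R$ with $\mu\equiv\lambda_\p\pmod\p$ for all $\p\in\calP$. Then $\lambda=\mu^p$ is as required.

If $\opchar R=0$, we take $\lambda\in\Z$. The primes in $\calP$ of a given residue characteristic $p>0$ exclude at most $2M<p$ classes modulo $p$. So there is an infinite arithmetic progression that is acceptable for all primes in $\calP$ of positive residue characteristic. Each of the other primes in $\calP$ excludes at most two integers.
\end{proof}

A number field has no nonzero derivation, and there we use the classical squarefree sieve. This also gives an elementary proof of \cite[Theorem 1.2]{CSV}.

\begin{prop}\label{prop:numberfield}
The conclusion of Theorem \textup{\ref{thm:approx}} holds if $F$ is a number field.
\end{prop}

\begin{proof}
Let $n=[F:\Q]$. The ring $R$ is a localization of the ring of integers $\Z_F$, and we view its primes as primes of $\Z_F$, with absolute norm $\sfN\p$. Take $\Delta$ as in Lemma \ref{lem:line}. Below, $\p$ runs over the primes of $R$ not dividing $\n$. Let $\omega(\p)$ be the number of roots of $\Delta$ in $R/\p^2$. Then $\omega(\p)\leq2\,\sfN\p<\sfN\p^2$, and $\omega(\p)\leq2$ for almost all $\p$ because $\Delta$ is separable. Hence $c=\prod_\p(1-\omega(\p)/\sfN\p^2)$ is positive.

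Let $\mathcal B(H)$ be the set of $\lambda\in\Z_F$ all of whose conjugates have absolute value at most $H$. Its size is asymptotic to a positive multiple of $H^n$. Fix $Y$. As $H\to\infty$, the proportion of $\lambda\in\mathcal B(H)$ with $\Delta(\lambda)\notin\p^2$ whenever $\sfN\p\leq Y$ tends to a limit that is at least $c$.

Two distinct integers that are congruent modulo $\p^2$ differ by at least $\sfN\p^{2/n}$ in some embedding. So each class modulo $\p^2$ contains $O(1+H^n/\sfN\p^2)$ elements of $\mathcal B(H)$, uniformly in $\p$. If $\lambda\in\mathcal B(H)$ and $0\neq\Delta(\lambda)\in\p^2$, then clearing the denominators of $\Delta$ and taking norms gives $\sfN\p\leq CH^n$ for a constant $C$. The number of $\lambda\in\mathcal B(H)$ for which $\Delta(\lambda)=0$, or $\Delta(\lambda)\in\p^2$ for some $\p$ with $\sfN\p>Y$, is therefore at most
\[ 2+\sum_{Y<\sfN\p\leq CH^n}O\Bigl(1+\frac{H^n}{\sfN\p^2}\Bigr)=o(H^n)+O(H^n/Y). \]
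Taking $Y$ large and then $H$ large, we find $\lambda$ satisfying \eqref{eqn:goal}.
\end{proof}

\subsection*{Proof of theorem}

\begin{proof}[Proof of Theorems \textup{\ref{thm:approx}} and \textup{\ref{thm:positive}}]
Conditions (ii) and (iii) of Theorem \ref{thm:positive} are covered by Propositions \ref{prop:char2} and \ref{prop:derivation}; if $\Q\subseteq R$, take $M=0$.

For (i), let $R$ be a localization of a subring $A$ that is finitely generated over a field $k$. Since $R$ is not a field, $F$ is transcendental over $k$, so it has a nonzero $k$-derivation. A nonzero multiple of this derivation sends the generators of $A$ into $A$, and hence preserves $A$ and $R$. Thus (ii) holds. This includes the case where $A$ is finitely generated over $\Z$ and has positive characteristic.

Suppose finally that $A\supseteq\Z$ is finitely generated over $\Z$. If $F$ is a number field, apply Proposition \ref{prop:numberfield}. Otherwise $R$ has a nonzero derivation as before. By Noether normalization, there is an integer $c\geq1$ such that $A[1/c]$ is finite over a polynomial ring $\Z[1/c][x_1,\dots,x_d]$. Let $\p$ be a prime of $R$ containing a prime number $p\nmid c$. Then $R_{(\p)}$ is the localization of $A[1/c]$ at a prime of height one. By going down, this prime contracts to the ideal $(p)$ of the polynomial ring. So $v_\p$ extends the $p$-adic Gauss valuation, up to normalization, and there are at most $M=[F:\Q(x_1,\dots,x_d)]$ such primes $\p$. Proposition \ref{prop:derivation} applies.

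This proves Theorem \ref{thm:approx}. The case $\n=R$ shows that Bass orders are basic, and Theorem \ref{thm:local} gives the rest of Theorem \ref{thm:positive}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:global}}]
The ring $R$ contains the integral closure $R_0$ in $F$ of $\Z$, or of $\F_p[t]$ for a nonconstant $t\in R$. This is a finitely generated ring with finite class group, so $R$ is a localization of $R_0$ and Theorem \ref{thm:approx} applies.

It suffices to show that, for infinitely many nonarchimedean places $\q$ of $F$, there is an integrally closed $R[\alpha]\subseteq\Or$ such that $F[\alpha]$ is a separable quadratic extension ramified at $\q$. If $R$ has infinitely many primes, take any prime $\q\nmid\disc\Or$. Then $\Or/\q^2\Or\simeq\Ma_2(R/\q^2)$, so some $\alpha_0\in\Or$ has reduced characteristic polynomial Eisenstein at $\q$. Apply Theorem \ref{thm:approx} with $\n=\q^2$. If $R$ has finitely many primes, take any other $\q$ at which $B$ splits. Weak approximation gives $\alpha\in B$ with $\disc(\alpha)\neq0$ that is Eisenstein at $\q$ and, at each prime $\p$ of $R$, lies in $\Or_{(\p)}$ and is maximal at $\p$.
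\end{proof}

\section{A counterexample over a ring of algebraic integers}\label{sec:algebraic}

We now prove Theorem \ref{thm:algebraic} by constructing a tower of totally real fields. Ramification in the tower destroys the maximality of the quadratic orders already present, and ramification at a large prime forces all new quadratic orders to have large discriminant. The second point is an instance of Silverman's lower bound for heights \cite{Silverman}, which Widmer \cite{Widmer} applied to towers of number fields; we prove what we need directly.

\subsection*{Setup}

Let $F_0=\Q(\sqrt5)$ and $B_0=(-1,-1\,|\,F_0)$. This algebra is totally definite and splits at every finite prime, so a maximal order $\Or_0\subseteq B_0$ is Azumaya. For a totally real algebraic extension $L\supseteq F_0$, with ring of integers $\Z_L$, put $B_L=B_0\otimes_{F_0}L$ and $\Or_L=\Or_0\otimes_{\Z_{F_0}}\Z_L$. Then $B_L$ is a division algebra and $\Or_L$ is Azumaya.

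If $L$ is a number field and $m\geq1$, we say that $L$ is \defi{$m$-obstructed} if there is no quadratic extension $L\subset K\subset B_L$, unramified at all finite primes not dividing $m$, with $\Z_K\subseteq\Or_L$. The field $F_0$ has narrow class number $1$, so it is $1$-obstructed.

\begin{lemma}\label{lem:tower}
Let $L$ be $m$-obstructed and let $p\nmid m$ be a prime number. Then there is an $mp$-obstructed totally real quadratic extension $L'\supset L$ in which all primes of $L$ dividing $m$ are inert.
\end{lemma}

\begin{proof}
Choose a prime $\q\nmid mp$ of $L$ with $\sfN\q>(4mp)^{2[L:\Q]}$. By weak approximation, there is a totally real quadratic extension $L'\supset L$ that is inert at the primes dividing $m$ and ramified at $\q$ and at all primes dividing $p$. Write $\q\Z_{L'}=\mathfrak Q^2$. Let $\sigma$ be the nontrivial automorphism of $L'$ over $L$, acting on $B_{L'}$ through the scalars.

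Suppose that $L'\subset K'\subset B_{L'}$ is a quadratic extension, unramified away from $mp$, with $\Z_{K'}\subseteq\Or_{L'}$. Its relative discriminant $\mathfrak d$ divides $4mp$, so $\sfN\mathfrak d<\sfN\q$.

Assume first that $\sigma K'=K'$. Then $K'=KL'$ for a quadratic extension $L\subset K\subset B_L$, and $\Z_K\subseteq\Or_{L'}\cap B_L=\Or_L$. By flatness,
\[ \Z_{K'}=K'\cap\Or_{L'}=(K\cap\Or_L)\otimes_{\Z_L}\Z_{L'}=\Z_K\otimes_{\Z_L}\Z_{L'}. \]
So $K$ is unramified over $L$ away from $mp$. As $L$ is $m$-obstructed, $K$ ramifies at some $\p\mid p$. Locally at $\p$, the ring $\Z_K$ is then generated by an element whose trace and norm are divisible by $\p$. But $\p\Z_{L'}$ is the square of a prime, so $\Z_K\otimes\Z_{L'}$ is not integrally closed by Lemma \ref{lem:criterion}(a). This is a contradiction.

Hence $\sigma K'\neq K'$. Write $\Z_{K'}=\Z_{L'}\oplus\fa\alpha$ with $\fa$ a fractional ideal, so that $\mathfrak d=\fa^2\disc(\alpha)$. Since $K'$ is its own centralizer, $\gamma=\alpha\sigma(\alpha)-\sigma(\alpha)\alpha$ is nonzero. The automorphism $\sigma$ acts trivially on $\Or_{L'}/\mathfrak Q\Or_{L'}$, so $\Z_{K'}$ and $\sigma\Z_{K'}$ commute modulo $\mathfrak Q$. Thus $\fa\sigma(\fa)\gamma\subseteq\mathfrak Q\Or_{L'}$, and
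\[ \fa^2\sigma(\fa)^2\nrd(\gamma)\subseteq\mathfrak Q^2 . \]
In the Hamilton quaternions, the commutator of two elements is twice the cross product of their pure parts. Therefore $0<\nrd(\gamma)\leq\disc(\alpha)\disc(\sigma\alpha)$ at every real place of $L'$. Taking absolute norms gives $(\sfN\q)^2=(\sfN\mathfrak Q)^2\leq(\sfN\mathfrak d)^2$, again a contradiction.
\end{proof}

\subsection*{Proof of theorem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:algebraic}}]
Let $p_1,p_2,\dots$ be the prime numbers. Lemma \ref{lem:tower} gives a tower $F_0\subset F_1\subset\cdots$ such that $F_n$ is $p_1\cdots p_n$-obstructed and the primes of $F_n$ above $p_n$ remain prime in all later fields. Let $F$ be the union and $R=\Z_F$. Every prime of $R$ above $p_n$ is generated by a prime of $F_n$, so it is finitely generated. By Cohen's theorem, $R$ is noetherian. It is integrally closed of dimension one, so it is a Dedekind domain.

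Suppose that $S\subseteq\Or_F$ is an integrally closed quadratic $R$-order. Write $FS=F[\alpha]$ with $\alpha\in B_{F_j}$ for some $j$. For all $n\geq j$, the ring of integers of $F_n[\alpha]$ lies in $S\cap B_{F_n}\subseteq\Or_{F_n}$. For large $n$, the extension $F_j[\alpha]\supset F_j$ is unramified away from $p_1\cdots p_n$, and hence so is $F_n[\alpha]\supset F_n$. This contradicts the choice of $F_n$, so $\Or_F$ is not basic.
\end{proof}

\section{Counterexamples over finitely generated fields}\label{sec:fg}

Throughout this section, $F$ is an infinite finitely generated field that is not global, and $\opchar F\neq2$. We construct a principal ideal domain with field of fractions $F$, together with an Azumaya order over it that is not basic.

We view $F$ as the function field of a curve over a subfield $k$. To each place of the curve at which a quadratic order might ramify, we attach finitely many valuations that are nontrivial on $k$. A quadratic order will fail to be maximal at one of the valuations attached to the last place where it ramifies. A change of the quaternion order at one further valuation removes the quadratic orders that ramify at no place.

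\subsection*{Setup}

Using a separating transcendence basis over the prime field, write $F$ as a finite separable extension of a rational function field $k(x)$. Here $k$ is the field of fractions of a ring $D$, which is either $\Z$ or a polynomial ring in one variable over a finitely generated field. Thus $D$ is a principal ideal domain with infinitely many primes, and its integral closure in any finite extension of $k$ is finite over $D$. The field $k$ is Hilbertian \cite[Theorem 13.4.2]{FJ}: an irreducible separable polynomial in $k(Y)[Z]$ remains irreducible over $k$ under some specialization $Y\mapsto y\in k$.

All valuations $v$ of $F$ below are discrete and normalized, with valuation ring $V_v$ and residue field $\kappa(v)$. A \defi{place} is such a valuation that is trivial on $k$. We call $f\in F$ \defi{separating} if $df\neq0$ in $\Omega_{F/k}$, or equivalently if $F$ is finite separable over $k(f)$. In that case $F=k(f,z)$, where $z$ has minimal polynomial $G(f,Z)$ for some $G\in D[T,Z]$ that is monic and separable in $Z$.

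\begin{lemma}\label{lem:algebra}
There exist nonzero $a,b\in D$, with $b$ prime, such that $F$ embeds over $k$ into the $b$-adic completion $\widehat k$ of $k$, and $(a,b\,|\,\widehat k)$ is a division algebra.
\end{lemma}

\begin{proof}
Take $G$ as above for $f=x$, and choose $x_0\in D$ such that $g(Z)=G(x_0,Z)$ is separable. The polynomial $g$ has a root modulo infinitely many primes of $D$. Indeed, this is clear if $c=g(0)$ is zero. Otherwise, for any nonzero $m\in D$, the elements $g(cmd)/c$ with $d\in D$ are congruent to $1$ modulo $m$ and are not all units.

So $g$ has a simple root modulo some prime $b\nmid2$. Since $k$ is countable, there is $x_1\in\widehat k$, transcendental over $k$, with $x_1\equiv x_0\pmod b$. By Hensel's lemma, $G(x_1,Z)$ has a root in $\widehat k$, which gives the embedding. The field $D/bD$ is finitely generated of characteristic not $2$, so it contains a nonsquare. Let $a\in D$ be a lift of it.
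\end{proof}

We fix these choices and regard $F$ as a subfield of $\widehat k$. Let $B=(a,b\,|\,F)$, with standard generators $i,j$. We identify a pure quaternion $\xi=\xi_1i+\xi_2j+\xi_3ij$ with its coordinate vector, and put
\[ Q(\xi)=\xi^2=a\xi_1^2+b\xi_2^2-ab\xi_3^2 . \]
The form $Q$ is anisotropic over $\widehat k$, and so over $F$. For $\xi\neq0$ and a valuation $v$ with $v(a)=v(b)=0$, define
\[ v(\xi)=\min\{v(\xi_1),v(\xi_2),v(\xi_3)\},\qquad \delta_v(\xi)=v(Q(\xi))-2v(\xi)\geq0 . \]
The integer $\delta_v(\xi)$ depends only on the line $F\xi$.

A place $v$ is \defi{split} if $Q$ is isotropic over $\kappa(v)$. At a nonsplit place, $\delta_v(\xi)=0$ for all $\xi\neq0$. Let $\calH$ be the set of split places. It is countable because $F$ is. It is infinite because it contains the zeros of $x^2-ac^2$ for all $c\in k^\times$.

\subsection*{Functions supported at nonsplit places}

A valuation of $F$ is \defi{vertical} if it is nonnegative on $D$ and its center on $D$ is a nonzero prime other than $bD$. The next lemma rests on the known compatibility of Hilbert irreducibility with weak approximation (see Geyer \cite{Geyer}); we include the argument.

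\begin{lemma}\label{lem:hilbert}
Let $f\in F$ be separating, let $\tau_1\in k$, and let $b,\ell_1,\dots,\ell_r$ be pairwise nonassociate primes of $D$. Then there exists $\tau\in k$, arbitrarily close to $\tau_1$ at each of $\ell_1,\dots,\ell_r$, such that every zero of $f-\tau$ is a nonsplit place.
\end{lemma}

\begin{proof}
Take $z$ and $G$ for $f$ as above. Since $z\in\widehat k$ is a simple root of $G(f,Z)$, the polynomial $G(\tau,Z)$ has a root in $\widehat k$ whenever $\tau$ is close enough to $f$ in $\widehat k$. By weak approximation, choose $\tau_0\in k$ close to $f$ at $b$ and close to $\tau_1$ at $\ell_1,\dots,\ell_r$. Put $c=b\ell_1\cdots\ell_r$ and
\[ \phi_N(Y)=\tau_0+\frac{c^N}{1+cY^2}. \]
For $y\in k^\times$, the element $cy^2$ has odd valuation at each prime dividing $c$. So $1/(1+cy^2)$ is integral at these primes for all $y\in k$. Hence, for large $N$, every value $\phi_N(y)$ satisfies the same approximation conditions as $\tau_0$.

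The substitution $T=\phi_N(Y)$ makes $k(Y)$ a quadratic extension of $k(T)$, ramified exactly at $T=\tau_0$ and $T=\tau_0+c^N$. These extensions are pairwise nonisomorphic as $N$ varies. Identify $T$ with $f$. The separable extension $F\supseteq k(f)$ has finitely many intermediate fields, so $F\otimes_{k(T)}k(Y)$ is a field for large $N$. That is, $G(\phi_N(Y),Z)$ is irreducible over $k(Y)$. As $k$ is Hilbertian, $G(\tau,Z)$ is irreducible over $k$ for some $\tau=\phi_N(y)$.

Let $v$ be a zero of $f-\tau$. Then $\kappa(v)$ contains a root of $G(\tau,Z)$, namely the residue of $z$, and $[\kappa(v):k]\leq[F:k(f)]$. So $\kappa(v)\simeq k[Z]/(G(\tau,Z))$. This field embeds over $k$ into $\widehat k$, so $v$ is nonsplit.
\end{proof}

Define
\[ A=\bigcap_{v\in\calH}V_v,\qquad U=A^\times=\{u\in F^\times: v(u)=0\text{ for all }v\in\calH\}. \]
By Lemma \ref{lem:hilbert}, there is a nonsplit place $v_\infty$. The strong approximation theorem \cite[Theorem 1.6.5]{Stichtenoth} lets us approximate given elements of $F$ at finitely many places other than $v_\infty$ by a function that is integral at all remaining places other than $v_\infty$.

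\begin{lemma}\label{lem:units}
The following statements hold.
\begin{enumerate}[\upshape(a)]
\item For every finite set $W$ of vertical valuations, $U$ is dense in the product of the completions of $F$ at the valuations in $W$.
\item For every $v\in\calH$, there is $t_v\in F^\times$ with $v(t_v)=1$ and $v'(t_v)=0$ for all other $v'\in\calH$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by weak approximation it suffices to approximate a single $f\in F$. Adding $\epsilon x$ if necessary, with $\epsilon\in k^\times$ small at $W$, we may assume that $f$ is separating. By Lemma \ref{lem:hilbert}, there are $\tau\in k$ and $\sigma\in k^\times$, with $\tau$ and $1/\sigma$ arbitrarily small at $W$, such that all zeros of $f-\tau$ and of $f-\sigma$ are nonsplit. Then $(f-\tau)/(1-f/\sigma)$ lies in $U$ and is close to $f$.

For (b), choose $f$ with a simple pole at $v$ and no other pole except possibly $v_\infty$. The ring of functions that are integral away from $v_\infty$ has field of fractions $F$, so it contains a separating element. Adding this element if necessary, we may assume that $f$ is separating. Take $t_v=1/(f-\tau)$, with $\tau$ as in Lemma \ref{lem:hilbert}.
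\end{proof}

\subsection*{Valuations attached to a place}

\begin{lemma}\label{lem:gamma}
Let $v$ be a place, let $t$ be a uniformizer at $v$, and let $E\subseteq V_v^\times$ be finite. Then there is a two-dimensional regular local ring $\Gamma$, with $D\subseteq\Gamma\subseteq F$ and maximal ideal $(s,t)$ for some $s$, such that $\Gamma_{(t)}=V_v$, $E\subseteq\Gamma^\times$, and $(s,t)\cap D=\ell D$ for a prime $\ell$ of $D$.
\end{lemma}

\begin{proof}
The ring $V_v$ is the localization of a finitely generated $D$-subalgebra $C$ at the center $\mathfrak P$ of $v$. We may adjoin to $C$ the element $t$, the elements of $E$, and the inverses of the elements of $E$. After inverting one more element outside $\mathfrak P$, we have $\mathfrak P=tC$.

Let $D'$ be the integral closure of $D$ in $\kappa(v)$. Both $C/tC$ and $D'$ are finitely generated $D$-subalgebras of $\kappa(v)$ that span $\kappa(v)$ over $k$. So they become equal after inverting some nonzero $d\in D$. The ring $D'[1/d]$ is a Dedekind domain; it is not a field because $D$ has infinitely many primes. Let $\Gamma$ be the localization of $C[1/d]$ at the preimage of a maximal ideal of $D'[1/d]$. This ideal meets $D$ in a nonzero prime. Since $\Gamma/t\Gamma$ is a DVR, the noetherian local domain $\Gamma$ is regular of dimension two.
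\end{proof}

Suppose that $2,a,b\in E$, and let $\kappa$ be the residue field of $\Gamma$. Recall that $\Gamma$ is a unique factorization domain. The valuation defined by a prime element of $\Gamma$ is vertical if that element divides $\ell$, and it is a place otherwise. Let $e\geq1$ be the order of $\ell$ in the DVR $\Gamma/t\Gamma$, and put
\[ \Gamma'=\Gamma[t/s^{2e+2}]\simeq\Gamma[Y]/(s^{2e+2}Y-t). \]
Then $\Gamma'/s\Gamma'\simeq\kappa[Y]$, so $\Gamma'_{(s)}$ is a DVR. Its valuation $w_\Gamma$ is vertical, and
\[ w_\Gamma(s)=1,\qquad w_\Gamma(t)=2e+2,\qquad \kappa(w_\Gamma)=\kappa(Y), \]
where $\kappa(Y)$ is the rational function field over $\kappa$. Let $W(\Gamma)$ be the finite set consisting of $w_\Gamma$ and the valuations defined by the prime factors of $\ell$ in $\Gamma$. All of these have center $\ell D$ on $D$ and vanish on $E$.

\begin{lemma}\label{lem:key}
Let $\xi\in\Gamma^3$ be such that $Q(\xi)$ divides $t\ell$ in $\Gamma$, and let $r=w_\Gamma(\xi)$.
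\begin{enumerate}[\upshape(a)]
\item The reduction of $s^{-r}\xi$ in $\kappa(Y)^3$ is a nonzero vector of $\kappa^3$.
\item If $t\mid Q(\xi)$, then $\delta_{w_\Gamma}(\xi)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=(s^{e+1},t)$, so that $\ell\notin I$. We claim that $t\ell\notin I^2$. Otherwise $t\ell=s^{2e+2}g+th$ with $g\in\Gamma$ and $h\in I$. Then $t\mid g$, and dividing by $t$ gives $\ell\in I$, a contradiction. Hence $Q(\xi)\notin I^2$, so some coordinate of $\xi$ lies outside $I$.

We can therefore write $\xi=s^{r'}\eta+t\eta'$ with $0\leq r'\leq e$ and $\eta,\eta'\in\Gamma^3$, where $\eta$ has nonzero image in $\kappa^3$. Since $w_\Gamma(t)>r'$, we get $r=r'$, and $s^{-r}\xi$ has the same reduction as $\eta$. This proves (a). In (b), we have $\delta_{w_\Gamma}(\xi)\geq(2e+2)-2r\geq2$.
\end{proof}

\subsection*{The principal ideal domain}

Enumerate $\calH=\{v_1,v_2,\dots\}$ without repetition, and let $t_n=t_{v_n}$ be as in Lemma \ref{lem:units}(b). Enumerate $U=\{g_1,g_2,\dots\}$. We use the first place twice, setting $v_0=v_1$ and $t_0=t_1$.

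For $n=0,1,2,\dots$ in turn, we define a ring $\Gamma_n$, a prime $\ell_n$ of $D$, a finite set $W_n$ of vertical valuations, and elements $u_w\in U$ for $w\in W_n$. Let $E_n$ be the finite set consisting of
\begin{itemize}
\item the elements $2,a,b$;
\item the elements $g_m$ and $t_m$, for $1\leq m<n$; and
\item the elements $\ell_m$ and $u_w$, for $0\leq m<n$ and $w\in W_m$.
\end{itemize}
All of these are units at $v_n$. Let $\Gamma_n$ and $\ell_n$ be given by Lemma \ref{lem:gamma} applied to $v_n,t_n,E_n$. Put $w_n=w_{\Gamma_n}$ and $W_n=W(\Gamma_n)$. The prime $\ell_n$ is not associate to any earlier $\ell_m$, so $W_n$ is disjoint from the earlier sets $W_m$. By Lemma \ref{lem:units}(a), for each $w\in W_n$ we can choose $u_w\in U$ with $w(u_w)=1$ and $w'(u_w)=0$ for all other $w'\in W_0\cup\dots\cup W_n$.

Finally, put
\[ W=\bigcup_{n\geq0}W_n,\qquad \calV=\calH\cup W,\qquad R=\bigcap_{v\in\calV}V_v . \]
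Then $D\subseteq R\subseteq A$ and $2,a,b\in R^\times$.

\begin{prop}\label{prop:pid}
The ring $R$ is a principal ideal domain with field of fractions $F$, and its localizations at primes are the rings $V_v$ with $v\in\calV$.
\end{prop}

\begin{proof}
The group $F^\times$ is generated by the $g_m$ and $t_m$ with $m\geq1$. The valuations in $W_n$ vanish on $g_m$ and $t_m$ when $n>m$. So we have a well-defined divisor map $F^\times\to\bigoplus_{v\in\calV}\Z v$. The divisor of $u_w$ is $w$, because $u_w$ lies in $U$ and in all later sets $E_n$. The divisor of $t_m$ is $v_m$ plus a combination of elements of $W$. Hence every $v\in\calV$ is the divisor of some $\pi_v\in F^\times$. It follows that $R$ is a unique factorization domain with field of fractions $F$, that its prime elements up to units are the $\pi_v$, and that $R_{(\pi_v)}=V_v$.

It remains to show that no maximal ideal $\mathfrak M\subseteq R$ contains both $\pi_v$ and $\pi_{v'}$ with $v\neq v'$. Indeed, every maximal ideal is then of the form $\pi_vR$, and a unique factorization domain of dimension one is a principal ideal domain.

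Suppose that $\mathfrak M$ contains both. Let $W'\subseteq W$ be the finite set consisting of the valuations with center $\mathfrak M\cap D$ on $D$, together with those of $v,v'$ that lie in $W$. We claim that some $y\in A$ satisfies
\[ v(y)>0,\qquad v'(1-y)>0,\qquad w(y)\geq0\ \text{ for all }w\in W'. \]
By strong approximation, some $y_0\in A$ satisfies those of the first two conditions that concern places. Every element of $y_0+\pi_v\pi_{v'}A$ then does so too. By Lemma \ref{lem:units}(a), this coset is dense in the product of the completions at $W'$, and the claim follows.

There are finitely many $w\in W$ with $w(y)<0$, and each has center $\ell_nD$ for some $\ell_n\notin\mathfrak M$. So $dy\in R$ for some $d\in D\smallsetminus\mathfrak M$. But then $d=dy+d(1-y)\in\pi_vR+\pi_{v'}R\subseteq\mathfrak M$, a contradiction.
\end{proof}

\subsection*{The order}

Since $2ab\in R^\times$, the order $\Lambda=R+Ri+Rj+Rij$ is Azumaya. We modify it at $\pi=\pi_{w_0}$. Let $\kappa$ be the residue field of $\Gamma_0$, so that $R/\pi R=\kappa(Y)$ and $\opchar\kappa\neq2$.

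The form $Q$ is isotropic over $\kappa(v_0)$, which is the field of fractions of the DVR $\Gamma_0/t_0\Gamma_0$. Reducing a primitive isotropic vector shows that $Q$ is isotropic over $\kappa$. Fix an isomorphism $(a,b\,|\,\kappa)\simeq\Ma_2(\kappa)$, and extend scalars to identify $\Lambda/\pi\Lambda$ with $\Ma_2(\kappa(Y))$.

Let $\mathcal L\subseteq\kappa(Y)^2$ be the line spanned by the column vector $(1,Y)^{\mathsf t}$. Let $J\subseteq\Lambda$ be the right ideal of elements whose reduction has image contained in $\mathcal L$, and let
\[ \Or=\{\alpha\in B:\alpha J\subseteq J\} \]
be its left order. One-sided ideals of a maximal order over a DVR are principal \cite[Theorem 18.10]{Reiner}. So $\Or$ is locally conjugate to $\Lambda$, and hence Azumaya. Since $\pi\Lambda\subseteq J\subseteq\Lambda$, the orders $\Or$ and $\Lambda$ agree at all primes other than $\pi R$.

\begin{prop}\label{prop:notbasic}
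The order $\Or$ is not basic.
\end{prop}

\begin{proof}
Suppose that $S\subseteq\Or$ is an integrally closed quadratic order, and write $FS=F[\xi]$ with $\xi\neq0$ pure. Then
\begin{equation}\label{eqn:delta}
\delta_v(\xi)\leq1\quad\text{for all }v\in\calV\smallsetminus\{w_0\}.
\end{equation}
Indeed, suppose that $\delta_v(\xi)\geq2$, and scale $\xi$ so that $v(\xi)=-1$. Then $\xi^2\in V_v$, so $\xi\in SV_v\subseteq\Lambda V_v$. This contradicts $v(\xi)=-1$.

Only finitely many places $v$ have $\delta_v(\xi)\neq0$, and they all lie in $\calH$. Let $n\geq1$ be the largest index with $\delta_{v_n}(\xi)\neq0$, or let $n=0$ if there is no such index. Scale $\xi$ so that its coordinates lie in $\Gamma_n$ and have no common prime factor.

We claim that $Q(\xi)$ divides $t_n\ell_n$ in $\Gamma_n$. Let $q$ be a prime factor of $Q(\xi)$, with valuation $v$. Its multiplicity is $\delta_v(\xi)$. If $q\mid\ell_n$, then $v\in W_n\smallsetminus\{w_n\}$, so $v\neq w_0$ and the multiplicity is $1$ by \eqref{eqn:delta}. Otherwise $v$ is a place, so $v=v_m$ with $1\leq m\leq n$. We cannot have $m<n$, since then $t_m\in\Gamma_n^\times$. So $q$ is associate to $t_n$, and again the multiplicity is $1$. This proves the claim.

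If $n\geq1$, then $t_n\mid Q(\xi)$. Lemma \ref{lem:key}(b) gives $\delta_{w_n}(\xi)\geq2$, contrary to \eqref{eqn:delta}.

So $n=0$. By Lemma \ref{lem:key}(a), some multiple $\eta\in F\xi$ lies in $\Lambda_{(\pi)}$ and reduces to a nonzero matrix
\[ \begin{pmatrix}c_1&c_2\\c_3&-c_1\end{pmatrix}\in\Ma_2(\kappa). \]
Being integral over $R_{(\pi)}$, the element $\eta$ lies in $S_{(\pi)}\subseteq\Or_{(\pi)}$. Thus $\eta J_{(\pi)}\subseteq J_{(\pi)}$, so this matrix preserves $\mathcal L$. That is, $c_2Y^2+2c_1Y-c_3=0$. As $Y$ is transcendental over $\kappa$ and $\opchar\kappa\neq2$, we get $c_1=c_2=c_3=0$, a contradiction.
\end{proof}

\subsection*{Proof of theorem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:classification}}]
Azumaya orders are Bass, so (i) implies (ii). If (iii) fails, then Propositions \ref{prop:pid} and \ref{prop:notbasic} show that (ii) fails. Finally, (iii) implies (i) by Corollary \ref{cor:global} and Theorem \ref{thm:positive}(iii).
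\end{proof}

\end{document}
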